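\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Canonical forms as sums of powers, in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
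Reznick showed that a general binary form of degree $kd$ is a sum of as few
$k$-th powers of forms of degree $d$ as constant-counting permits. Ottaviani
conjectured the same in $n$ variables, for $k \ge 3$ and $d \ge 2$. We prove
this for every $k\ge 3$ and every $n$, provided $d \ge C_kn^7$. For cubes and
fourth powers in many variables, earlier results required $d$ to be
exponential in $n$. For large $n$ we also obtain canonical forms, the
dimensions of all secant varieties, and a uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction and Overview}
\subsection{Introduction}
Write $H_d(\cc^n)$ for the space of complex forms of degree $d$ in $n$
variables, and $N(n,d) = \binom{n+d-1}{d}$ for its dimension. As in \cite{R},
a {\it canonical form} for $H_d(\cc^n)$ is a polynomial map
$\cc^{N(n,d)} \to H_d(\cc^n)$ with dense image. Reznick
\cite[Theorems 1.6 and 1.8]{R} extended Sylvester's canonical forms for binary
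forms by admitting powers of non-linear forms. When these all have one degree,
his results read as follows.

\begin{theorem}[Reznick]\label{rez}
Let $k \ge 2$ and $d\ge1$.

\noindent (i) If $q + r(d+1) = kd+1$ and $\ell_1,\dots,\ell_q$ are fixed,
pairwise non-proportional binary linear forms, then
$\sum_{j=1}^q t_j\ell_j^{kd} + \sum_{i=1}^r g_i^k$, with $t_j \in \cc$ and
$g_i \in H_d(\cc^2)$, is a canonical form for $H_{kd}(\cc^2)$.

\noindent (ii) A general $p \in H_{kd}(\cc^2)$ is a sum of
$\lceil \frac{kd+1}{d+1}\rceil$ $k$-th powers of forms of degree $d$.
\end{theorem}

Our subject is the analogue of Theorem \ref{rez} in $n$ variables. The case
$d=1$ is the Alexander--Hirschowitz Theorem \cite{AH}, and for $k=2$ the count
must be corrected for the action of the orthogonal group. The remaining cases
are the subject of \cite[Conjecture 1.2]{LORS}.

\begin{conjecture}[Ottaviani]\label{ott}
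If $k \ge 3$ and $d \ge 2$, then a general $p \in H_{kd}(\cc^n)$ is a sum of
$\lceil N(n,kd)/N(n,d) \rceil$ $k$-th powers of forms of degree $d$.
\end{conjecture}

No smaller number of summands can suffice. More generally, let $\Sigma_s$ be
the closure of the set of sums $g_1^k + \dots + g_s^k$ with
$g_i \in H_d(\cc^n)$. One expects that
\begin{equation}\label{E:expected}
\dim \Sigma_s = \min\{sN(n,d),\, N(n,kd)\}.
\end{equation}
Dinh and H\`a \cite{DH} recently obtained \eqref{E:expected} for $n=3$. In any
number of variables, Blomenhofer and Casarotti \cite{BC} prove it when $s$
differs from $N(n,kd)/N(n,d)$ by more than $N(n,d)$; this does not reach the
value of $s$ in Conjecture \ref{ott}. That value is reached, for very large
$d$, by the main result of \cite{FOS}.

\begin{theorem}[Fr\"oberg--Ottaviani--Shapiro]\label{fos}
A general $p \in H_{kd}(\cc^n)$ is a sum of $k^{n-1}$ $k$-th powers of forms
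of degree $d$.
\end{theorem}

Brosch and Shapiro \cite{BS} have since removed the word ``general''. Theorem
\ref{fos} gives Conjecture \ref{ott} exactly when
$N(n,kd)/N(n,d) > k^{n-1}-1$. This holds if $d > (n-1)^2k^{n-1}$, and it fails
if $d < (k-1)k^{n-2}$. We replace this exponential threshold by a polynomial
one. The constants have not been optimized.

\begin{theorem}\label{main}
Suppose
\begin{equation}\label{E:range}
n \ge 120, \qquad 3 \le k \le 2^n, \qquad d \ge 2^{17}kn^7.
\end{equation}
Then \eqref{E:expected} holds for every $s \ge 1$.
\end{theorem}

\begin{corollary}\label{fixedk}
For each $k \ge 3$ there is a constant $C_k$ such that Conjecture \ref{ott} is
true for all $n\ge2$ and all $d \ge C_kn^7$.
\end{corollary}

Theorem \ref{rez}(i) extends as well.

\begin{corollary}\label{canon}
Suppose \eqref{E:range} holds, $q + rN(n,d) = N(n,kd)$, and
$\ell_1,\dots,\ell_q$ are fixed general linear forms. Then
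\begin{equation}\label{E:canon}
\sum_{j=1}^q t_j\ell_j^{kd} + \sum_{i=1}^r g_i^k, \qquad t_j \in \cc,\quad
g_i \in H_d(\cc^n),
\end{equation}
is a canonical form for $H_{kd}(\cc^n)$.
\end{corollary}

Shorter representations are unique, at least up to a degree far beyond the
threshold of Theorem \ref{fos}.

\begin{theorem}\label{unique}
Suppose \eqref{E:range} holds, $d \le k^{2n}$ and $sN(n,d) < N(n,kd)$. Then a
general $p \in \Sigma_s$ determines its $s$ summands $g_i^k$ up to order.
\end{theorem}

We do not prove Conjecture \ref{ott} in full. Our method says nothing when $d$
is small compared with $n$, and it does not apply to squares.

\begin{remark}
Casarotti and Postinghel \cite[Theorem 1.1]{CP} state \eqref{E:expected} for
$s \le \frac1M\binom{M+k-4}{k-3}$, where $M = N(n,d)$. This gives nothing for
$k=3,4$, but as stated it would contain the cases $k \ge 5$ of Theorem
\ref{main}. However, the proof in the arXiv version uses a proposition
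according to which two complementary, generically finite projections of a
variety that is not $s$-defective are either both $s$-defective or both not.
This fails for $s=2$ and the embedding of $\pp^2$ by $H_{10}(\cc^3)$: take the
subsystem $x_0^8H_2(\cc^3)$ and a general complement. We make no use of
\cite{CP}.
\end{remark}

\subsection{Outline}
In Section 2, we take a linear functional which annihilates the tangent space
of $\Sigma_s$ at a general point. We attach to it a number $\ga$, the corank
of a Hessian, and a subspace $\Pi \subset H_{kd}(\cc^n)$. This is the
infinitesimal form of the theory of contact loci, due to Terracini and to
Chiantini and Ciliberto \cite{CC1,CC2}. Everything follows if $\ga = 1$.
Constant-counting shows that $\Pi$ occupies at most the fraction $\ga/N(n,d)$
of $H_{kd}(\cc^n)$.

In Section 3, we show that $\ga$ is either 1 or very large. In Section 4, we
show that if $\ga$ is large, then $\Pi$ occupies nearly the fraction
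$\ga/N(n,d)$, or more, of each of the spaces $g_i^{k-2}H_{2d}(\cc^n)$. In
Section 5, we show that no proper non-zero subspace is spread so evenly. The
results stated above are deduced in Section 6.

\section{Basic definitions, and the space $\Pi$}

Let $m = n-1$, call the variables $x_0,\dots,x_m$, and abbreviate
$H_e = H_e(\cc^n)$ and $N_e = N(n,e)$. We set
\[
L = kd, \qquad M = N_d, \qquad N = N_L, \qquad \rho = N/M.
\]
For any integer $q \ge 2$,
\begin{equation}\label{E:ratio}
q^m\Bigl(1 - \frac{m^2}{d}\Bigr) \le \frac{N_{qd}}{N_d} =
\prod_{i=1}^m \frac{qd+i}{d+i} < q^m.
\end{equation}
If $A$ and $B$ are spaces of forms, $AB$ denotes the span of their products.

Up to the factor $k$, the Jacobian of $\sum g_i^k$ at $g = (g_1,\dots,g_s)$ is
\[
J_g : H_d^s \to H_L, \qquad (b_1,\dots,b_s) \mapsto \sum_{i=1}^s g_i^{k-1}b_i,
\]
and $\dim \Sigma_s$ is the largest rank of any $J_g$. {\it Throughout Sections
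2, 3 and 4 we assume that $k \ge 3$ and that this rank is $N-c$, with
$c \ge 1$.}

Let $I$ be the set of pairs $(g,\phi)$ in which every $g_i \neq 0$, the map
$J_g$ has rank $N-c$, and $\phi \in H_L^*$ satisfies
\begin{equation}\label{E:incidence}
\phi(g_i^{k-1}b) = 0 \qquad (b \in H_d,\ 1 \le i \le s).
\end{equation}
Then $I$ is a vector bundle of rank $c$ over an open subset of $H_d^s$, so it
is smooth and irreducible, of dimension $sM + c$. It is preserved by linear
changes of variables and by permutations of the $g_i$. At a point of $I$,
define
\[
Q_i(a,b) = \phi(g_i^{k-2}ab) \quad (a,b \in H_d), \qquad A_i = \ker Q_i,
\qquad \Pi = \sum_{i=1}^s g_i^{k-1}A_i.
\]
By \eqref{E:incidence}, $g_i \in A_i$. We always work at a general point of
$I$; in particular, the dimensions of the finitely many spaces to be
considered are constant nearby. By symmetry, the $A_i$ have a common
dimension, and we write
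\[
\ga = \dim A_i \ge 1, \qquad P = \dim \Pi .
\]

\begin{lemma}\label{tangent}
\

\noindent (i) The tangent space of $I$ consists of the $(\dot g,\dot\phi)$ for
which
\begin{equation}\label{E:tangent}
\dot\phi(g_i^{k-1}b) + (k-1)Q_i(\dot g_i,b) = 0 \qquad
(b \in H_d,\ 1 \le i \le s).
\end{equation}
Its projection to $H_L^*$ has image $\Pi^\perp$ and kernel $\bigoplus A_i$.

\noindent (ii) $0 < P < N$ and $P/N \le \ga/M$.

\noindent (iii) If $\ga = 1$, then $J_g$ is injective.
\end{lemma}
\begin{proof}
Differentiating \eqref{E:incidence} gives \eqref{E:tangent}. The solutions of
\eqref{E:tangent} with $\dot g = 0$ form a space of dimension $c$. Hence the
space of all solutions has dimension at most $sM+c = \dim I$, and it is the
tangent space. For given $\dot\phi$, the $i$-th equation can be solved for
$\dot g_i$ if and only if $\dot\phi$ vanishes on $g_i^{k-1}A_i$. This proves
(i).

Comparing dimensions gives $N - P + s\ga = sM + c$; that is,
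\begin{equation}\label{E:count}
N - P = s(M-\ga) + c.
\end{equation}
Thus $P<N$, and $P>0$ because $g_1^k \in \Pi$. If $s \le \rho$, then
$P \le s\ga \le \rho\ga$. If $s \ge \rho$, then \eqref{E:count} gives
$N - P \ge N - \rho\ga$. This proves (ii).

If $\ga = 1$, then $\Pi$ is spanned by $s$ general $k$-th powers. The $k$-th
powers span $H_L$ and $P<N$, so $P = s$. Now \eqref{E:count} reads $N-c = sM$.
\end{proof}

The next lemma finds more elements of $\Pi$ than its definition suggests.

\begin{lemma}\label{products}
Fix a subspace $U \subseteq H_d$. At a general point of $I$, let
$B_U = \{b \in H_d : Q_1(U,b) = 0\}$. Then
\[
\dim \bigl(\Pi \cap g_1^{k-2}H_{2d}\bigr) \ge
\dim \bigl((A_1 \cap U)B_U\bigr).
\]
\end{lemma}
\begin{proof}
We drop the subscript 1. Let $a \in A \cap U$ and $b \in B_U$. Along any
holomorphic arc in $I$ through our point, $A \cap U$ has constant dimension,
so $a$ extends to a holomorphic $a(t) \in A(t) \cap U$. Differentiate
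$\phi(t)(g(t)^{k-2}a(t)b) = 0$, noting that $Q(\dot a,b) = 0$ because
$\dot a \in U$. By linearity,
\begin{equation}\label{E:conormal}
\dot\phi(g^{k-2}F) + (k-2)\,\phi(g^{k-3}\dot g F) = 0
\end{equation}
for every $F \in (A\cap U)B_U$ and every tangent vector.

There are tangent vectors with $\dot\phi = 0$ and $\dot g$ arbitrary in $A$.
So the functional $h \mapsto (k-2)\phi(g^{k-3}hF)$ on $H_d$ vanishes on $A$.
It therefore equals $(k-1)Q(h,b_F)$ for a unique $b_F$ in a fixed complement
of $A$, and $b_F$ is linear in $F$. By \eqref{E:tangent}, equation
\eqref{E:conormal} becomes $\dot\phi(g^{k-2}(F - gb_F)) = 0$. Since $\dot\phi$
is arbitrary in $\Pi^\perp$,
\[
g^{k-2}(F - gb_F) \in \Pi.
\]
Finally, $F \mapsto F - gb_F$ is injective. For if $F = gb_F$, then
$(k-2)Q(h,b_F) = (k-1)Q(h,b_F)$ for all $h$, so $b_F \in A$. Hence $b_F = 0$
and $F = 0$.
\end{proof}

\section{Curves of contact and a lower bound for $\dim \Pi$}

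If $\ga \ge 2$, then $g_1$ can move along a curve while $\phi$ stays fixed. We
estimate the degree of a vector bundle on this curve in two ways. The
self-duality behind the first estimate is of the kind found by Ein \cite{Ein}
for varieties with small duals.

\begin{proposition}\label{gap}
If $\ga \ge 2$, then $P \ge \dfrac{M}{4(d+1)}$.
\end{proposition}
\begin{proof}
By Lemma \ref{tangent}(i) and the constant rank theorem, the projection
$\pi: I \to H_L^*$ maps a small analytic neighborhood of our point
submersively onto a manifold $X$, with $T_\phi X = \Pi^\perp$. In particular,
$\Pi$ is the same at all nearby points of $\pi^{-1}(\phi)$. Choose a local
parametrization $t \mapsto \phi(t)$ of $X$ by $t \in \Pi^\perp$, with
$\phi(0) = \phi$ and with derivative the identity at $0$. For $F \in H_L$,
let
\[
S_F(v,v') = (\partial_v\partial_{v'}\phi)(0)(F) \qquad (v,v' \in \Pi^\perp).
\]
Then $F \mapsto S_F$ is a {\it linear} map $H_L \to \Sym^2(H_L/\Pi)$.

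Take any nearby point of $\pi^{-1}(\phi)$ and a local section of $\pi$ through
it, and let $f(t)$ be the component $g_1$ of this section, with $f = f(0)$.
Differentiating $\phi(t)(f(t)^k) = 0$ and using \eqref{E:incidence}, we get
$(\partial_v\phi)(t)(f(t)^k) = 0$ for all $t$. Differentiating again and using
\eqref{E:tangent}, we get
\begin{equation}\label{E:second}
S_{f^k}(v,v') = -k\, v(f^{k-1}\partial_{v'}f) =
k(k-1)\,Q_1(\partial_v f,\partial_{v'}f).
\end{equation}
By \eqref{E:tangent}, the class of $\dot g_1$ modulo $A_1$ is determined by
$\dot\phi$, and every $\dot g_1$ occurs in some tangent vector. So
$v \mapsto \partial_vf$ maps $\Pi^\perp$ onto $H_d/A_1$, and its kernel is
$(\Pi + f^{k-1}H_d)^\perp$. Thus $(\Pi + f^{k-1}H_d)/\Pi$ has dimension
$M-\ga$, and \eqref{E:second} says that $S_{f^k}$ is a non-degenerate element
of its symmetric square.

The fiber $\pi^{-1}(\phi)$ is smooth at our point, with tangent space
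$\bigoplus A_i$. Since $\ga \ge 2$, it contains an irreducible algebraic curve
through our point on which $[g_1] \in \pp(H_d)$ is not constant. Let $Y$ be
the smooth projective model of this curve and $K$ its function field. From now
on we regard $f = g_1$ as an element of $H_d \otimes K$. It spans a line
subbundle $\mathcal L^{-1} \subset H_d \otimes \oo_Y$, with
$e = \deg\mathcal L > 0$. Let $\mathcal U \subset H_L \otimes \oo_Y$ be the
subbundle with generic fiber $\Pi \otimes K + f^{k-1}(H_d\otimes K)$, and let
$\mathcal N = \mathcal U/(\Pi \otimes \oo_Y)$.

The formula $f^k \mapsto S_{f^k}$ defines a morphism
$\mathcal L^{-k} \to \Sym^2(H_L/\Pi) \otimes \oo_Y$. At infinitely many points
its value is a non-degenerate element of $\Sym^2\mathcal N$. So it factors
through $\Sym^2\mathcal N$, and its determinant is a non-zero morphism
$\mathcal L^{-k(M-\ga)} \to (\det \mathcal N)^2$. Hence
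\begin{equation}\label{E:lower}
\deg \mathcal U = \deg\mathcal N \ge -\tfrac12 keM.
\end{equation}

For the opposite estimate we restrict forms to lines in $\pp^m$. If
$F \in H_L \otimes K$ is not divisible by $f^{k-1}$, then on a general line
$f$ is non-zero and $F$ is still not divisible by $f^{k-1}$. Indeed, over
$\overline K$ a general line meets each component of $\{f=0\}$ transversally
at general points, so that orders of vanishing are preserved; and the complex
lines are Zariski dense among the lines over $\overline K$. Choosing complex
lines one at a time, we therefore find at most $P$ of them, with $f \ne 0$ on
each, such that any $F \in \Pi \otimes K$ which is divisible by $f^{k-1}$ on
all of them is divisible by $f^{k-1}$.

Let $V \subseteq H_d$ and $W \subseteq H_L$ consist of the forms vanishing on
these lines, so that $\dim V \ge M - (d+1)P$. Suppose that
$F + f^{k-1}b \in W \otimes K$, with $F \in \Pi \otimes K$. Then $f^{k-1}$
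divides $F$, so this element equals $f^{k-1}b'$, and $b' \in V \otimes K$.
Hence the kernel of $\mathcal U \to (H_L/W) \otimes \oo_Y$ is the subbundle
with generic fiber $f^{k-1}(V \otimes K)$. Since multiplication by a non-zero
form is injective, this subbundle is $\mathcal L^{1-k} \otimes V$. The image
is a subsheaf of a trivial bundle, and so has degree at most $0$. Therefore
\begin{equation}\label{E:upper}
\deg \mathcal U \le -(k-1)e\dim V.
\end{equation}
By \eqref{E:lower} and \eqref{E:upper},
$M - (d+1)P \le \frac{k}{2(k-1)}M \le \frac34M$.
\end{proof}

\section{Initial monomials and products of forms}

We identify a monomial $x_0^{\mu_0}\cdots x_m^{\mu_m}$ of given degree with
$\mu = (\mu_1,\dots,\mu_m) \in \zz^m$. Let $|\mu| = \mu_1 + \dots + \mu_m$,
and call $\si_i(\mu) = \mu_i + \dots + \mu_m$, $1 \le i \le m$, the {\it
tails} of $\mu$. A set of monomials of one degree is {\it strongly stable} if
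it is closed under replacing a factor $x_j$ by $x_i$ with $i<j$. Equivalently,
along with $\mu$ it contains every monomial whose tails are at most those of
$\mu$. In particular, it is closed under lowering any of
$\mu_1,\dots,\mu_m$.

For a space $A$ of forms of one degree, let $\ini(A)$ be its set of leading
monomials in the lexicographic order with $x_0 > \dots > x_m$. Then
\[
|\ini(A)| = \dim A, \qquad \dim AB \ge |\ini(A) + \ini(B)|.
\]
Galligo's Theorem \cite[\S15.9]{Eis} states that $\ini(A)$ is strongly stable
after a general linear change of variables. Since $I$ is preserved by such
changes, $\mathcal A = \ini(A_1)$ is strongly stable at a general point of
$I$.

We shall use the following discrete form of the Brunn--Minkowski inequality;
compare \cite{GT}. If $X,Y \subset \zz^r$ are finite and non-empty, then
\begin{equation}\label{E:bm}
|X + Y + \{0,1\}^r| \ge \bigl(|X|^{1/r} + |Y|^{1/r}\bigr)^r \ge
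2^r\sqrt{|X||Y|}.
\end{equation}
This is the usual inequality for the sets $X + [0,1]^r$ and $Y + [0,1]^r$.

\begin{proposition}\label{local}
Let $a = \dim(\Pi \cap g_1^{k-2}H_{2d})$ at a general point of $I$.

\noindent (i) $N_{2d} - a \le 2^m(M-\ga)$.

\noindent (ii) If $0 < \ep \le 1$, and $\ga \ge N_j$ for an integer
$j \ge 128m^3/\ep^2$, then $a \ge (1-\ep)2^m\ga$.
\end{proposition}
\begin{proof}
Lemma \ref{products} with $U = H_d$ gives $a \ge |\mathcal A + \mathcal A|$.

(i) A monomial $\mu$ of degree $2d$ is $\mu^+ + \mu^-$, where $\mu^+$ and
$\mu^-$ are the monomials of degree $d$ with tails
$\lceil \si_i(\mu)/2 \rceil$ and $\lfloor \si_i(\mu)/2 \rfloor$. If
$\mu^+ \in \mathcal A$, then $\mu^- \in \mathcal A$. So
$\mu \notin \mathcal A + \mathcal A$ implies $\mu^+ \notin \mathcal A$, and
$\mu \mapsto \mu^+$ is at most $2^m$-to-one.

(ii) Let $R = 2m/\ep$, so that $j \ge 32R^2m$. For
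$E \subseteq \{1,\dots,m\}$, let $\mathbf 1_E$ be its indicator vector, and
let $\mathcal A_E$ be the set of elements of $\mathcal A$ with support exactly
$E$.

Suppose first that $|\mathcal A_E| < \ga R^{|E|-m}$ for every proper subset
$E$. Since $(1+1/R)^m - 1 \le \ep$, at least $(1-\ep)\ga$ elements
$\mu \in \mathcal A$ have full support. Each gives $2^m$ elements
$\mu + (\mu - \mathbf 1_E)$ of $\mathcal A + \mathcal A$, and all of these are
distinct. So $a \ge (1-\ep)2^m\ga$.

Otherwise there is a set $E$ of size $r = m-t$, with $t \ge 1$, such that
$\al = |\mathcal A_E| \ge \ga R^{-t}$. For every $l \ge 0$,
\begin{equation}\label{E:face}
N_l \ge \binom{l+r}{r}\Bigl(\frac lm\Bigr)^t.
\end{equation}
Hence $\binom{j+r}{r} \le \ga(m/j)^t \le \al(Rm/j)^t \le \al/2$. In
particular $\al \ge 2$, so $r \ge 1$. Let $l$ be the least integer with
$\binom{l+r}{r} > \al/2$; then $l > j$. Put
\[
X = \{\mu - \mathbf 1_E : \mu \in \mathcal A_E,\
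|\mu - \mathbf 1_E| \ge l\} \subset \zz^E.
\]
Then $|X| \ge \al - \binom{l-1+r}{r} \ge \al/2$, and so $l \le d$.

We apply Lemma \ref{products} to the span $U \subset H_d$ of the monomials
with $|\mu| \ge l$; there are only finitely many such spaces. A form lies in
$U$ if and only if its leading monomial does. Therefore
\[
\ini(A_1 \cap U) \supseteq X + \{0,1\}^E.
\]
The set $Y = \ini(B_U)$ satisfies, by \eqref{E:face},
\[
|Y| \ge M - \dim U = N_{l-1} \ge \tfrac12N_l \ge \tfrac{\al}{4}(j/m)^t.
\]
Apply \eqref{E:bm} in each coset of $\zz^E$ which meets $Y$, and add. Since
the square root is subadditive,
\[
a \ge 2^r\sqrt{|X||Y|} \ge \frac{2^{m-t}\al}{\sqrt8}\Bigl(\frac
jm\Bigr)^{t/2} \ge \frac{2^m\ga}{\sqrt8}\Bigl(\frac{j}{4R^2m}\Bigr)^{t/2} \ge
2^m\ga. \qedhere
\]
\end{proof}

\section{Wronskians and evenly spread subspaces}

In this section $\Pi$ is an {\it arbitrary} subspace of $H_L$, of dimension
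$P = zN$. The {\it weight} of $\Pi$ along a non-zero linear form $\ell$ is
\[
w(\ell) = \sum_{u=1}^L \dim(\Pi \cap \ell^uH_{L-u}).
\]
This is the sum of the orders of vanishing along $\ell$ of a basis of $\Pi$
adapted to the powers of $\ell$. Let $w_*$ be the least value of $w$, which is
its value for general $\ell$. The weight of $H_L$ itself is
\[
\Omega = \sum_{u=1}^L N_{L-u} = NL/n.
\]

When $n=2$, the next lemma follows from Pl\"ucker's formula for the Wronskian.
That formula is used to limit the intersections of a subspace with osculating
spaces by Eisenbud and Harris \cite{EH}, and by Guruswami and Kopparty
\cite{GK}.

\begin{lemma}\label{wronsk}
If every $n$ of the linear forms $\ell_0,\dots,\ell_n$ are linearly
independent, then $\sum_{i=0}^n w(\ell_i) \le PL + w_*$.
\end{lemma}
\begin{proof}
Any $n+2$ points of $\pp(H_1)$ in linearly general position lie on a rational
normal curve. Take such a curve $\ell(t)$, $t \in \pp^1$, through
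$\ell_0,\dots,\ell_n$ and a general point. Then $w(\ell(t)) = w_*$ for general
$t$. The curve is given by a subbundle $\oo(-m) \subset H_1 \otimes \oo$, with
quotient $\mathcal Q \cong \oo(1)^m$. Let
$\mathcal F_u \subset H_L \otimes \oo$ be the subbundle with fibers
$\ell(t)^uH_{L-u}$. Then
\[
\mathcal F_u/\mathcal F_{u+1} \cong \oo(-mu) \otimes \Sym^{L-u}\mathcal Q
\]
is a direct sum of copies of $\oo(L-nu)$, indexed by the monomials in the
summands of $\mathcal Q$.

Let $\mathcal P_u \subset \Pi \otimes \oo$ be the subbundle which generically
equals $\Pi \cap \mathcal F_u$, and let $r_u$ be the rank of
$\mathcal P_u/\mathcal P_{u+1}$. Thus $\sum r_u = P$ and $\sum ur_u = w_*$.
For each $u$, choose $r_u$ summands of $\mathcal F_u/\mathcal F_{u+1}$ onto
whose sum $\mathcal P_u/\mathcal P_{u+1}$ projects isomorphically at a general
point. The product $D$ of the determinants of these projections is a non-zero
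section of $\oo(PL - nw_*)$.

Near the point $t_i$ corresponding to $\ell_i$, take a holomorphic basis
$y_0(t),\dots,y_m(t)$ of $H_1$, where $y_0(t) = \ell(t)$ and the others lift
generators of the summands of $\mathcal Q$. Expand a basis of $\Pi$ in
monomials in the $y_j(t)$, and take the $P \times P$ minor on the chosen
monomials. Up to a unit this minor is $D$, since it is block triangular in a
frame adapted to the $\mathcal P_u$. Now use a constant basis of $\Pi$ whose
orders $o_1,\dots,o_P$ along $\ell_i$ have sum $w(\ell_i)$. After scaling,
$\ell_i = y_0(t) + O(t-t_i)$. So in a form divisible by $\ell_i^{o}$, a
monomial of degree $u$ in $y_0(t)$ has a coefficient which vanishes to order
at least $o-u$ at $t_i$. Every term of the minor therefore vanishes to order
at least $w(\ell_i) - w_*$. Counting the zeros of $D$ gives
\[
\sum_{i=0}^n (w(\ell_i) - w_*) \le PL - nw_*. \qedhere
\]
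\end{proof}

\begin{lemma}\label{generic}
$w_* \le z\Omega\bigl(1 - \frac{1-z}{m}\bigr)$.
\end{lemma}
\begin{proof}
Choose general coordinates, so that $\mathcal B = \ini(\Pi)$ is strongly
stable, and let $\la_j = \sum_{\mu \in \mathcal B}\mu_j$. The leading monomial
of a multiple of $x_m^u$ is a multiple of $x_m^u$, so
$w_* \le w(x_m) \le \la_m$. If $\mu \in \mathcal B$ and $\mu_m > \mu_j$, then
exchanging these two exponents gives another element of $\mathcal B$. Hence
$\la_m \le \la_j$ for all $j$.

The map $\mu \mapsto \{\si_i(\mu) + m+1-i : 1 \le i \le m\}$ identifies the
monomials of degree $L$ with the $m$-subsets of $\{1,\dots,L+m\}$. These are
the vertices of the Johnson graph, in which two subsets are adjacent if they
differ in one element. This graph is regular of degree $mL$, and its second
eigenvalue is $mL - (L+m)$; see \cite[\S9.1]{BCN}. So at least
$(L+m)P(1-z)$ edges leave $\mathcal B$.

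We can count these edges exactly. The vertex $\mu$ has
$\sum_i \si_i(\mu) = \sum_j j\mu_j$ neighbors obtained by replacing an element
by a smaller one. Their tails are at most those of $\mu$, so they lie in
$\mathcal B$ if $\mu$ does. Thus $\sum_j j\la_j$ edges lie inside
$\mathcal B$, and
\[
LP(1-z) \le mLP - 2\sum_{j=1}^m j\la_j \le mLP - mn\,w_*.
\]
Since $LP = nz\Omega$, this is the assertion.
\end{proof}

From now on we fix
\[
\ep = \frac1{10n^2}, \qquad
\nu = \Bigl\lceil \frac{3N\log(4N)}{\ep^2N_{2d}} \Bigr\rceil .
\]

\begin{lemma}\label{frame}
Let $2d \le e \le L$. There are non-zero linear forms $h_1,\dots,h_\nu$ with
the following property. If a subspace $\Pi' \subseteq H_e$ satisfies
$\dim(\Pi' \cap h_j^{e-2d}H_{2d}) \ge yN_{2d}$ for all $j$, then
\[
\dim \Pi' \ge \frac{y}{1+\ep}N_e, \qquad
N_e - \dim\Pi' \le \frac{1-y}{1-\ep}N_e.
\]
\end{lemma}
\begin{proof}
Give $H_e$ a unitarily invariant inner product. Choose the $h_j$ independently
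and uniformly from the unit sphere of $H_1$, and let $T_j$ be the orthogonal
projection onto $h_j^{e-2d}H_{2d}$. By Schur's Lemma, the expectation of
$\sum T_j$ is the scalar $\theta = \nu N_{2d}/N_e$. The matrix Chernoff bound
\cite[Theorem 1.1]{T} shows that $\sum T_j$ has an eigenvalue outside
$[(1-\ep)\theta,(1+\ep)\theta]$ with probability at most
$2N_e\exp(-\ep^2\theta/3) \le \frac12$. Fix a choice for which it has none.

If $T$ is the orthogonal projection onto $\Pi'$, then $\tr(TT_j) \ge yN_{2d}$,
and so $\tr((1-T)T_j) \le (1-y)N_{2d}$. Summing over $j$ gives
\[
(1+\ep)\theta\dim\Pi' \ge y\theta N_e, \qquad
(1-\ep)\theta(N_e - \dim\Pi') \le (1-y)\theta N_e. \qedhere
\]
\end{proof}

\begin{proposition}\label{spread}
Suppose \eqref{E:range} holds, $d \le k^{2n}$ and $s \ge \rho-1$. Then there
are non-zero $g_1,\dots,g_s \in H_d$ for which no subspace $\Pi$ with
$0<z<1$ and no number $y$ satisfy
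\begin{equation}\label{E:even}
\begin{gathered}
\dim(\Pi \cap g_i^{k-2}H_{2d}) \ge yN_{2d} \qquad (1 \le i \le s), \\
y \ge (1-\ep)z, \qquad 1-y \le (1+\ep)(1-z).
\end{gathered}
\end{equation}
\end{proposition}
\begin{proof}
Let $\be = \lfloor \ep d/(4n) \rfloor$ and
$\tau = \lceil d/(2\be) \rceil \le 40n^3+1$. For $0 \le t \le \tau$, put
$u_t = (k-2)t\be$. Then $d/2 \le \tau\be \le 2d/3$, and so
$L/6 \le u_\tau \le 2L/3$. Since $L \ge 6m$ and $n \ge 120$, it follows that
\begin{equation}\label{E:mesh}
\begin{gathered}
\frac{N_{L-u_t}}{N_{L-u_{t+1}}} \le \Bigl(1 + \frac{3\be}{d}\Bigr)^m \le 1+\ep
\qquad (0 \le t < \tau), \\
LN_{L-u_\tau} \le n\,(6/7)^m\,\Omega \le \ep\Omega.
\end{gathered}
\end{equation}

Fix $\ell_0,\dots,\ell_n$ as in Lemma \ref{wronsk}, and let
$h_{t,1},\dots,h_{t,\nu}$ be given by Lemma \ref{frame} for $e = L-u_t$. We
include among $g_1,\dots,g_s$ all the forms
\[
\ell_i^{t\be}h_{t,j}^{d-t\be} \qquad (0 \le i \le n,\ 0 \le t \le \tau,\
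1 \le j \le \nu).
\]
There is room for them. Indeed, $\log(4N) \le 2n^3$, and
$N_{2d} \ge 2^{m-1}M$ by \eqref{E:ratio}, so their number is at most
\[
2^{15}n^{11}\frac{N}{N_{2d}} \le 2^{n-3}\frac{N}{N_{2d}} \le \frac\rho2 \le s.
\]

Suppose that \eqref{E:even} holds, and let $\ell$ be one of the $\ell_i$. Let
$p_u$ and $q_u$ be the dimension and the codimension of
$\Pi \cap \ell^uH_{L-u}$ in $\ell^uH_{L-u}$. Both are non-increasing in $u$.
Lemma \ref{frame}, applied to $\Pi' = \{F : \ell^{u_t}F \in \Pi\}$, gives
\[
p_{u_t} \ge \frac{y}{1+\ep}N_{L-u_t}, \qquad
q_{u_t} \le \frac{1-y}{1-\ep}N_{L-u_t}.
\]
We bound $p_u$, for $u \le u_\tau$, by rounding $u$ up to some $u_t$. We bound
$q_u$, for all $u$, by rounding $u$ down. Summing over $u$ and using
\eqref{E:mesh}, we get
\[
\begin{gathered}
w(\ell) \ge \frac{(1-\ep)y}{(1+\ep)^2}\,\Omega \ge (1-4\ep)z\Omega, \\
\Omega - w(\ell) \le \frac{(1+2\ep)(1-y)}{1-\ep}\,\Omega \le
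(1+5\ep)(1-z)\Omega.
\end{gathered}
\]
Together these give
\[
w(\ell)/\Omega \ge z - 5\ep\min\{z,1-z\} \ge z - z(1-z)/n^2.
\]
On the other hand, Lemmas \ref{wronsk} and \ref{generic} give
\[
\sum_{i=0}^n w(\ell_i)/\Omega \le (n+1)z - z(1-z)/m.
\]
Since $0<z<1$, we conclude that $(n+1)/n^2 \ge 1/(n-1)$, which is false.
\end{proof}

\section{Proofs of Theorems 1.4 and 1.7, and of their corollaries}

\begin{proposition}\label{one}
Suppose \eqref{E:range} holds, $d \le k^{2n}$, $s \ge \rho-1$ and
$\Sigma_s \neq H_L$. Then $\ga = 1$.
\end{proposition}
\begin{proof}
Suppose $\ga \ge 2$. By Lemma \ref{tangent}(ii), Proposition \ref{gap} and
\eqref{E:ratio},
\[
\ga \ge P/\rho \ge M/(8dk^m).
\]
Let $j = 12800n^7 \ge 128m^3/\ep^2$, so that $d \ge 8jk$. We have
$N_j/M \le (2j/d)^m$, and hence
\[
N_j/\ga \le 8d\,(2jk/d)^m \le 64jk\cdot4^{-m} \le 1.
\]
Here the second inequality holds because its left side decreases with $d$, and
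the third because $k \le 2^n$ and $n \ge 120$. So both parts of Proposition
\ref{local} apply.

Let $y = a/N_{2d}$ and $z = P/N$. By Lemma \ref{tangent}(ii), $0<z<1$ and
$z \le \ga/M$. By \eqref{E:ratio}, $N_{2d} \le 2^mM \le (1+\ep)N_{2d}$.
Therefore
\[
y \ge (1-\ep)z, \qquad 1-y \le (1+\ep)(1-z).
\]
By symmetry, $\dim(\Pi \cap g_i^{k-2}H_{2d}) = a$ for every $i$.

Now consider the set of points $([g_1],\dots,[g_s]) \in \pp(H_d)^s$ for which
{\it some} $P$-dimensional subspace of $H_L$ meets every $g_i^{k-2}H_{2d}$ in
dimension at least $a$. This set is closed, because the Grassmannian is
projective, and we have just seen that it is dense. So it contains the point
constructed in Proposition \ref{spread}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s_0 = \lceil\rho\rceil - 1$. It suffices to show that a general $J_g$ is
injective for $s = s_0$ and surjective for $s = s_0+1$, since injectivity
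passes to smaller $s$ and surjectivity to larger $s$.

Suppose first that $d \le k^{2n}$. For either value of $s$, Proposition
\ref{one} and Lemma \ref{tangent}(iii) show that if a general $J_g$ is not
surjective, then it is injective. Since $s_0M < N \le (s_0+1)M$, both
assertions follow.

Now suppose that $d > k^{2n}$. Then $s_0 = k^m-1$ by \eqref{E:ratio}, and
surjectivity for $s_0+1$ is Theorem \ref{fos}. For injectivity we descend to a
smaller degree, by a splitting of exponents like the one used with the
Frobenius map in \cite{DH}. Let $B = \lfloor d/k^{2n-1} \rfloor$ and
$e = \lfloor d/B \rfloor$, so that $k^{2n-1} \le e \le k^{2n}$. The degree $e$
satisfies \eqref{E:range}, and $N_{ke}/N_e > k^m-1$. By the first case, there
are $f_1,\dots,f_{s_0} \in H_e$ which admit no non-trivial relation
$\sum f_i^{k-1}b_i = 0$ with $b_i$ of degree $e$. Multiplying by a power of
$x_0$ shows that there is none in smaller degree either. Put
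\[
g_i = x_0^{d-Be}f_i(x_0^B,\dots,x_m^B) \in H_d.
\]
Suppose $\sum g_i^{k-1}b_i = 0$ with $b_i \in H_d$, and write
$b_i = \sum_\eta x^\eta b_{i,\eta}(x_0^B,\dots,x_m^B)$, where
$\eta \in \{0,\dots,B-1\}^n$. Then $\sum_i f_i^{k-1}b_{i,\eta} = 0$ for each
$\eta$, and $\deg b_{i,\eta} \le e$. So every $b_i = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixedk}]
Let $n_1 = \max\{120,\lceil\log_2k\rceil\}$ and $C_k = n_1^2k^{n_1}$. If
$n \ge n_1$ and $d \ge C_kn^7$, then Theorem \ref{main} applies. If $n < n_1$,
then $d > m^2k^m$, so $\lceil\rho\rceil = k^m$ by \eqref{E:ratio}, and Theorem
\ref{fos} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{canon}]
By Theorem \ref{main}, $J_g$ is injective for some $g \in H_d^r$. Its image
has codimension $q$. The $L$-th powers of linear forms span $H_L$, so
$\ell_1^L,\dots,\ell_q^L$ span a complement when the $\ell_j$ are general. The
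Jacobian of \eqref{E:canon} is then invertible at $g$, so \eqref{E:canon} has
dense image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
We use a criterion of Chiantini and Ciliberto \cite[Corollary 2.7]{CC2}. Let
$Z \subset \pp^{N-1}$ be irreducible and non-degenerate, with
$s(\dim Z+1) < N$. Suppose that a general hyperplane tangent to $Z$ at $s$
general points cuts a divisor whose singularities at these points are isolated.
Then a general point of the $s$-th secant variety lies in the span of exactly
one set of $s$ points of $Z$.

Take $Z = \{[f^k] : 0 \ne f \in H_d\}$, which is an embedded copy of
$\pp(H_d)$, and first let $s = s_0$. The hyperplane $\phi$ cuts out the
divisor $\phi(f^k) = 0$, whose Hessian at $g_i$ is $k(k-1)Q_i$. By Proposition
\ref{one}, its kernel is $\cc g_i$. So each $[g_i]$ is an ordinary double
point, and the criterion applies. Since the $g_i^k$ are linearly independent,
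the summands themselves are determined. If $s < s_0$, two representations of a
general $p \in \Sigma_s$ would give two representations of a general element
of $\Sigma_{s_0}$, on adding $s_0-s$ general $k$-th powers.
\end{proof}

\end{document}
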